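\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\Pp}{\Pi^\perp}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Stability and diffusion of rarefied gas flows between moving non-isothermal plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard-sphere gas fills the layer $\R^d\times(-1,1)$, $d=1,2$. The walls reflect diffusely. Their tangential velocity and temperature variation are small, periodic in time and space, and otherwise arbitrary; plane Couette flow with heat transfer is an example. We prove that the resulting solution of the Boltzmann equation is stable under all small bounded perturbations, with no regularity or spatial decay assumed. If the perturbation also lies in $L^p$, $1\le p<\infty$, with norm of any size, it decays uniformly at the heat rate $t^{-d/(2p)}$. Integrable perturbations approach a drifting Gaussian for $d=2$ and a Burgers diffusion wave for $d=1$. The main tool is a maximum principle for the nonlinear kinetic flow.
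\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The classical flows of a rarefied gas between two plates are driven by the plates themselves. Sliding produces Couette flow, a temperature difference produces heat transfer, and a temperature variation along a plate produces thermal creep \cite{So}. Chen, Duan and Zhang \cite{CDZ} constructed global solutions in the infinite layer for isothermal plates at rest and localized data, with decay slightly slower than that of the heat equation. They pointed to moving plates as a further problem. Here we treat plates that move and are not isothermal. We remove the localization from the existence theory, obtain the exact heat rate, and identify the asymptotic profile.

\subsection{The problem}
Let $d\in\{1,2\}$, $\Omega=\R^d\times(-1,1)$, $x=(\bar x,x_3)$ and $v\in\R^3$. For $d=1$ there is no variable $x_2$. We consider
\begin{equation}\label{B}
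\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)=\int_{\R^3\times\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')G(v')-F(u)G(v)]\dd\omega\dd u,
\end{equation}
where $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. Let $\mathbf n$ be the outer normal and $\gamma_\pm=\{(x,v):x\in\p\Omega,\ \pm v\cdot\mathbf n>0\}$. The walls have temperature $T_{\rm w}$ and velocity $U_{\rm w}\in\R^2\times\{0\}$, and
\begin{equation}\label{BC}
F|_{\gamma_-}=M_{\rm w}\int_{u\cdot\mathbf n>0}F\,|u_3|\dd u,\qquad
M_{\rm w}=\frac1{2\pi T_{\rm w}^2}\exp\Big(-\frac{|v-U_{\rm w}|^2}{2T_{\rm w}}\Big).
\end{equation}
We assume that $T_{\rm w},U_{\rm w}$ are measurable on $\R\times\p\Omega$ and periodic in $t$ and in each horizontal variable. They may differ between the two walls, and they may be constant on each. Put
\[
\e=\|T_{\rm w}-1\|_{L^\infty}+\|U_{\rm w}\|_{L^\infty},\quad
\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\quad w=e^{\theta|v|^2},\quad \|f\|=\|wf\|_{L^\infty_{x,v}},
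\]
with $0<\theta<\frac14$. Solutions are understood along characteristics. The earlier work falls into three groups.

\begin{itemize}
\item {\bf Infinite layer with $\e=0$.} For $d=2$, let $\hat f$ be the Fourier transform in $\bar x$. Theorem 1 of \cite{CDZ} assumes that
\begin{equation}\label{old}
\|w\hat f_0\|_{L^1_kL^\infty_{x_3,v}}+\|\hat f_0\|_{L^r_kL^2_{x_3,v}}\ \text{ is small},\qquad 2<r\le\infty,
\end{equation}
and gives a global solution that decays with any exponent below $1-1/r$. For $d=1$, global existence is proved there under conditions on $\p_tf|_{t=0}$, and decay is left open. Chen, Duan and Liu \cite{CDL} developed the spectral theory for $d=2$. They proved sharp $L^2$-based decay and convergence to the heat equation, for data that are small in a horizontal Sobolev space and in $L^q_{\bar x}$, $1\le q<2$.

\item {\bf Driven flows in compact geometry.} Steady states and their stability are known for non-isothermal bounded domains \cite{EGKM}, and for heat transfer and Couette flow under planar perturbations \cite{DLYZ,DLY}. An oscillating plate is treated in \cite{DZ}. Closest to our setting, Chang and Zhong \cite{CZ} study non-isothermal Couette flow in $\mathbb T^2\times(-1,1)$ for hard and soft cutoff potentials. Long horizontal waves are absent from all these problems.

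\item {\bf Fluid models.} For the compressible Navier--Stokes equations, small localized perturbations of parallel flows in a layer follow the heat equation if $d=2$ and the Burgers equation if $d=1$; see Kagei \cite{Ka}, and \cite{Br,AEK} for periodic flows. A stability theory for bounded perturbations of periodic waves in reaction-diffusion systems is due to de Rijk \cite{dR}.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{T1}
There are $\e_0,h_0,\delta_0,C>0$, depending only on $\theta$ and the periods, such that the following holds for $\e\le\e_0$.
\begin{enumerate}
\item[(i)] For $|h|\le h_0$, problem \eqref{B}--\eqref{BC} has a solution $F^h\ge0$ with the periods of the wall data and mean mass $2+h$ per unit horizontal area. It is analytic in $h$, and $\|\mu^{-1/2}(F^h(t)-\mu)\|\le C(\e+|h|)$.
\item[(ii)] If $F(0)=F^0(0)+\sqrt\mu f_0$ with $\|f_0\|\le\delta_0$, there is a unique global solution $F=F^0+\sqrt\mu f$ such that
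\begin{equation}\label{stab}
\sup_{t\ge0}\|f(t)\|\le C\|f_0\|.
\end{equation}
It is nonnegative if $F(0)$ is.
\end{enumerate}
\end{theorem}

For $\e=0$ we have $F^0=\mu$. If the data are constant on each wall, $F^0$ is the steady plane Couette flow with heat transfer. The next two theorems need no further smallness.

\begin{theorem}\label{T2}
Let $f$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] If $1\le p<\infty$ and
\begin{equation}\label{Lp}
\iint|f_0|\,w^{-1}\dd x_3\dd v\in L^p(\R^d),
\end{equation}
then $\|f(t)\|=O(t^{-d/(2p)})$ as $t\to\infty$. For $p>1$, $O$ can be replaced by $o$.
\item[(ii)] If $d=2$, $f_0\in L^2_{x,v}$ and $\hat f_0\in L^r_kL^2_{x_3,v}$ with $2\le r\le\infty$, then $\|f(t)\|=O(t^{-(1-1/r)})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{old} implies the hypotheses of Theorem \ref{T2}(ii). So the loss in the exponent of \cite{CDZ} disappears in the weighted supremum norm. We do not estimate the $L^1_k$ norms used there. Part (i) with $d=1$ answers the decay question of \cite{CDZ}. Condition \eqref{Lp} holds if $f_0\in L^p_{x,v}$ or $f_0\in L^p_{\bar x}L^2_{x_3,v}$.
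\end{remark}

For $V\in\R^d$ and a positive definite matrix $D$, let
\begin{equation}\label{heat}
H_t(\bar x)=\frac{(4\pi t)^{-d/2}}{\sqrt{\det D}}\exp\Big(-\frac{(\bar x-tV)\cdot D^{-1}(\bar x-tV)}{4t}\Big).
\end{equation}

\begin{theorem}\label{T3}
There are $V$, $D$ and $\beta\in\R$, determined by the wall data, with the following property. Let $f$ be as in Theorem \ref{T1}, assume \eqref{Lp} with $p=1$, and put $\mathsf M=\iint f_0\sqrt\mu\dd x\dd v$. Then
\[
\lim_{t\to\infty}t^{d/2}\,\|f(t)-\Theta(t,\bar x)\Psi(t)\|=0,\qquad \Psi=\mu^{-1/2}\p_hF^h|_{h=0}.
\]
Here $\Theta=\mathsf MH_t$ if $d=2$ or $\beta=0$. Otherwise
\begin{equation}\label{wave}
\Theta=-\frac D\beta\,\p_{x_1}\log\Big(1+(e^{-\beta\mathsf M/D}-1)\int_{-\infty}^{x_1}H_t\Big),
\end{equation}
which solves $\p_t\Theta+\p_{x_1}(V\Theta+\beta\Theta^2)=D\p_{x_1}^2\Theta$ with the point mass $\mathsf M$ as initial datum.
\end{theorem}

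In particular, the rate $t^{-d/2}$ is attained whenever $\mathsf M\ne0$. By Theorem \ref{T1}, the solution starting at $\mu$ stays within $O(\e)$ of $\mu$. This is false for general bounded wall data, so periodicity cannot simply be dropped.

\begin{proposition}\label{counter}
Let $d=1$, $T_{\rm w}=1$ and $U_{\rm w}=(-\e\operatorname{sgn}x_1,0,0)$ with $\e$ small. Every global solution $F=\mu+\sqrt\mu g$ satisfies $\sup_t\|g(t)\|\ge c\sqrt\e$, where $c>0$ is independent of $\e$.
\end{proposition}

\begin{remark}
Our proofs use that the mean free path of hard spheres is bounded in $v$, and they do not cover softer potentials. The constants in Theorem \ref{T2} depend on $f_0$. We do not determine for which wall data $\beta\neq0$.
\end{remark}

\subsection{Proof strategy}
The flow $F^h$ carries a horizontal mass flux that depends on $h$. On large scales the local mass should therefore obey a viscous conservation law. For bounded data of size $\delta$, Duhamel's formula bounds the convective term by $\delta^2\sqrt t$, which is useless beyond $t\sim\delta^{-2}$. For a scalar equation one would use the maximum principle, but the Boltzmann flow does not preserve order.

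We view the time-one map as a system on the lattice $\Z^d$. Its linearized Green function is positive inside a space-time cone, in a suitable sense, and exponentially small outside. We use this to propagate a nonlinear inequality, \eqref{Hn}, for the difference between $F$ and a barrier $F^{\pm\sigma}$. Where this difference has size $s$, we apply Duhamel's formula over a time proportional to $\log(1/s)$. The nonlinearity and the tails of the Green function are then both bounded by a power of $s$ higher than the margin in \eqref{Hn}.

For the decay we use kinetic versions of Kruzhkov's entropies \cite{Kr}, based on the link between order and $L^1$ contraction in \cite{CT}. They give a first algebraic rate. After that their errors are negligible, and the methods of Nash \cite{Na} and De Giorgi \cite{DG} give the exact rate.

\subsection{Outline}
Section \ref{S2} constructs the time-one map, and Section \ref{S3} studies its linearization. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

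\subsection{Notation}
We take all periods equal to $1$; otherwise only the cell and the time step change. On the cell $\Xi=[0,1)^d\times(-1,1)\times\R^3$ we use the spaces $Y_\infty\subset Y_1$ and the mass functional given by
\[
|\xi|_\infty=\|w\xi\|_{L^\infty(\Xi)},\qquad|\xi|_1=\|\xi/w\|_{L^1(\Xi)},\qquad\m\xi=\int_\Xi\xi\sqrt\mu .
\]
A function $f$ on $\Omega\times\R^3$ is identified with the sequence $f(y)=f(\cdot+y)|_\Xi$, $y\in\Z^d$. Thus $\|f\|=\sup_y|f(y)|_\infty$, and periodic functions are constant sequences. We write $\|f\|_p$ for the norm of $\ell^p(\Z^d;Y_1)$; it is finite under \eqref{Lp}. For scalar sequences $\|\cdot\|_p$ is the usual norm. The letters $y,z,j,\iota$ denote lattice points, always with $|\iota|\le1$.

\emph{Bounds on operators acting on a cell hold on both $Y_1$ and $Y_\infty$}, unless a space is named. Constants $c,C$ do not depend on the solution, whereas $M$ may. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

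\section{Preliminary}\label{S2}
For $F=\mu+\sqrt\mu g$, equation \eqref{B} reads $\p_tg+v\cdot\nabla_xg+\mathcal Lg=\Gamma(g,g)$. Here $\Gamma(g,u)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu u)$ and $\mathcal Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$.

\begin{lemma}[{\cite[Ch.~3]{Gl}, \cite[Lemma 3]{Gu}}]\label{coll}
The operator $\mathcal L$ is symmetric and nonnegative, commutes with $v\mapsto-v$, and has null space $\{(a+b\cdot v+c|v|^2)\sqrt\mu\}$. We have $\mathcal L=\nu-K$ with $\nu_0\langle v\rangle\le\nu(v)\lesssim\langle v\rangle$ and $\nu_0>0$. Both $K$ and its gain part have symmetric kernels $\mathbf k$ with
\[
|\mathbf k(v,u)|\frac{w(v)}{w(u)}\lesssim\frac{e^{-c|v-u|^2}}{|v-u|},\qquad\int|\mathbf k(v,u)|\frac{w(v)}{w(u)}\dd u\lesssim\frac1{\langle v\rangle}.
\]
\end{lemma}

Thus $K$ is bounded on $Y_\infty$ and $Y_1$. On $Y_\infty$ it is a norm limit of operators with bounded, compactly supported kernels. Moreover, the following bounds hold for $\Gamma(g,u)$ and for $\Gamma(u,g)$:
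\begin{equation}\label{Gam}
\|w\Gamma/\nu\|_{L^\infty_v}\lesssim\|wg\|_{L^\infty_v}\|wu\|_{L^\infty_v},\qquad
\|\Gamma/w\|_{L^1_v}\lesssim\|wg\|_{L^\infty_v}\|\nu u/w\|_{L^1_v}.
\end{equation}
The first follows from $w(v)\le w(u')w(v')$. For the second, exchange pre- and post-collisional variables and use the same inequality for the weight $e^{(1/4-\theta)|v|^2}$.

Let $Ju=\int_{v\cdot\mathbf n>0}u\sqrt\mu\,|v_3|\dd v$. For $0\le t\le1$ consider
\begin{equation}\label{lin}
\p_tu+v\cdot\nabla_xu+\mathcal Lu=q,\qquad u|_{\gamma_-}=\mu^{-1/2}M_{\rm w}Ju+r,\qquad u(0)=u_0,
\end{equation}
with the norms
\[
[u]_\infty=\sup_t\|u(t)\|+\|Ju\|_{L^\infty},\qquad
[u]_1=\sup_t\|u(t)/w\|_{L^1}+\|\nu u/w\|_{L^1_{t,x,v}}+\|Ju\|_{L^1}.
\]

\begin{lemma}\label{linear}
Let $\e$ be small and $\omega=e^{\varphi(\bar x)}$ with $|\nabla\varphi|\le\nu_0/4$. Problem \eqref{lin} is uniquely solvable in each weighted space, with
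\begin{align*}
[\omega u]_\infty&\lesssim\|\omega u_0\|+\|\omega wq/\nu\|_{L^\infty}+\|\omega wr\|_{L^\infty},\\
[\omega u]_1&\lesssim\|\omega u_0/w\|_{L^1}+\|\omega q/w\|_{L^1}+\|\omega v_3r/w\|_{L^1}.
\end{align*}
If $\mathcal L$ is replaced by $\nu$ and $q=r=0$, then $\|u(t)\|\lesssim e^{-\nu_0t/4}\|u_0\|$ for all $t\ge0$.
\end{lemma}

\begin{proof}
First omit $K$. For $\lambda\ge-\nu_0/4$, the function $e^{-\lambda t}\omega u$ solves a problem of the same form with damping $\nu+\lambda-v\cdot\nabla\varphi\ge\nu/2+\lambda_+$. When the incoming values are prescribed, integration along characteristics gives both estimates. So it suffices to solve for the wall flux, as in \cite{CZ}.

The flux satisfies $J=J_{\rm data}+\mathcal TJ$, where $\mathcal T$ emits a flux from one wall and collects it at the other. A crossing takes time $2/|v_3|$, so it is damped by a factor at most $e^{-\nu/|v_3|}\le e^{-\nu_0}$. Since $M_{\rm w}$ has unit flux, $\mathcal T$ has norm at most $(1+C\e)e^{-\nu_0}<1$ on $L^\infty$ and on $L^1$. The Neumann series gives the estimates on any time interval, uniformly in $\lambda$. The choice $\lambda=-\nu_0/4$ gives the last claim.

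For large $\lambda$, the map from source to solution has norm $O(1/\lambda)$ in the space-time norms $\|w\,\cdot\|_{L^\infty}$ and $\|\cdot/w\|_{L^1}$. So $K$ can be restored by iteration.
\end{proof}

The nonlinear problem for $g$ is \eqref{lin} with $q=\Gamma(g,g)$ and $r=\mu^{-1/2}((2\pi)^{-1/2}M_{\rm w}-\mu)$, and $|wr|\lesssim\e$. If $\e$ and $\|g(0)\|$ are small, contraction gives a unique small solution on $[0,1]$, with $[g]_\infty\lesssim\e+\|g(0)\|$. It depends analytically on $g(0)$, which may be complex. Two such solutions satisfy
\begin{equation}\label{lip}
[\omega(g-\tilde g)]_\infty\lesssim\|\omega(g(0)-\tilde g(0))\|.
\end{equation}
Define $\Phi(g(0))=g(1)$. This map commutes with lattice translations, and it conserves $\m$ on periodic functions. Let $S$ be the time-one map of \eqref{lin} for $\e=0$ and $q=r=0$. Put $\alpha=\nu_0/8$.

\begin{lemma}\label{kernel}
The map $\Phi$ preserves the condition $F\ge0$, also at intermediate times. The operators $S$ and $\Phi'(g)$ have kernels $S(y-z)$ and $A_g(y,z)$, so that $(\Phi'(g)u)(y)=\sum_zA_g(y,z)u(z)$. They satisfy
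\begin{gather}
\|S(j)\|\lesssim e^{-\alpha|j|},\qquad\|A_g(y,z)-S(y-z)\|\lesssim(\e+\|g\|)e^{-\alpha|y-z|},\label{k1}\\
\|A_g(y,z)-A_{\tilde g}(y,z)\|\lesssim e^{-\alpha|y-z|}\sup_{z'}e^{-\alpha|z'-z|}|g(z')-\tilde g(z')|_\infty,\label{k2}\\
\sum_y\m A_g(y,z)=\m .\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
The linearized solution $u$ solves \eqref{lin} with $q=\Gamma(g,u)+\Gamma(u,g)$ and $r=0$. By \eqref{Gam} this source is absorbed in both norms. Take $u_0$ supported in the cell $z$ and use the weight $e^{2\alpha|\bar x-z|}$. This bounds the kernel. Comparing with the problem for $\e=0$, $g=0$ gives \eqref{k1}. The estimate with a decaying weight justifies the kernel formula for bounded $u_0$.

The difference of two linearized solutions has the extra source $\Gamma(g-\tilde g,\tilde u)+\Gamma(\tilde u,g-\tilde g)$. Estimate it with the weight $e^{-\alpha|\bar x-z|}$ on $g-\tilde g$ and $e^{2\alpha|\bar x-z|}$ on $\tilde u$. With \eqref{lip} this gives \eqref{k2}. Identity \eqref{k3} is conservation of mass.

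Finally let $F(0)\ge0$. The loss frequency of $F$ is at least $\nu/2$, and the gain term satisfies $Q_+(F,F)\ge-Q_+(F_-,|F|)-Q_+(|F|,F_-)$. The Neumann series for the damped problem preserves order. So Lemma \ref{coll} and the bound \eqref{Gam} for the gain term show that $X(t)=\sup_{s\le t}\|\mu^{-1/2}F_-(s)\|$ obeys $X(t)\le C(t+[g]_\infty)X(t)$. Hence $X=0$ for a fixed short time, and we repeat the argument.
\end{proof}

\section{Spectral analysis and Green function estimate}\label{S3}
We first locate the spectrum of $S$. This yields the periodic flows, and then the Green function estimate in Proposition \ref{green}. For a sequence or kernel on $\Z^d$ we write $\hat S(k)=\sum_je^{-ik\cdot j}S(j)$.

\subsection{Spectrum at equilibrium}
A related description in $L^2$ is given in \cite{CDL}. We need it in $Y_\infty$ and $Y_1$, and we use the double Duhamel iteration of \cite{Vi,Gu}.

\begin{lemma}\label{spec}
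For $k\in[-\pi,\pi]^d\setminus\{0\}$, the spectral radius of $\hat S(k)$ is less than $1$. The operator $\hat S(0)$ has the algebraically simple eigenvalue $1$, with eigenvector $\sqrt\mu$, and the rest of its spectrum lies in a smaller disc. The continuation of this eigenvalue satisfies $|\lambda(k)|\le e^{-c|k|^2}$ for small real $k$.
\end{lemma}

\begin{proof}
Let $\cS(t)$ and $\cS_0(t)$ solve \eqref{lin} with $\e=0$ and $q=r=0$, for $\mathcal L$ and for $\nu$ respectively. Let them act on functions with $u(\bar x+j)=e^{ik\cdot j}u(\bar x)$, identified with $Y_\infty$. Then $\hat S(k)=\cS(1)$. With $P_\gamma u=\sqrt{2\pi\mu}\,Ju$, integration over one cell gives
\begin{equation}\label{energy}
\|u(0)\|^2_{L^2(\Xi)}-\|u(t)\|^2_{L^2(\Xi)}=\int_0^t\Big(2\langle\mathcal Lu,u\rangle+\int_{\gamma_+}|u-P_\gamma u|^2|v_3|\Big)\dd s .
\end{equation}

\textit{Essential spectrum.} Call an operator $R$ smoothing if $|R\xi|_\infty\le C_R\|\xi\|_{L^2(\Xi)}$. Fix $0<t_1<T$. We claim that, uniformly for $t\in[t_1,T]$, the operator $K\cS_0(t)K$ is the sum of a smoothing operator and one of arbitrarily small norm.

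We may assume that $K$ has a bounded, compactly supported kernel. Let $u^\circ(s)$ be the part of $\cS_0(s)K\xi$ that has not met a wall, and let $0<s_0<t_1/2$. For $s_0\le s\le T$, the change of variables $v\mapsto x-sv$ gives $\sup_x\int|u^\circ(s,x,v)|\dd v\le C_{s_0,T}\|\xi\|_{L^2(\Xi)}$. Hence $Ku^\circ(t)$ is smoothing, and so is everything generated by the flux $\1_{s\ge s_0}Ju^\circ$.

The remaining flux $J_0=\1_{s<s_0}Ju^\circ$ is $O(|\xi|_\infty)$. Its first emission reaches $(t,x)$ only for $v_3$ in a set of measure $O(s_0/t_1^2)$, so it is small once $K$ is applied. Later emissions are controlled by $\sup|\mathcal TJ_0|$. This is $o(1)|\xi|_\infty$ as $s_0\to0$, because the crossing time $2/|v_3|$ has a density. The claim follows.

Now use $\cS=\cS_0+\cS_0*K\cS_0+\cS_0*K\cS_0K*\cS$, Lemma \ref{linear} and \eqref{energy}. Take an integer $T$ large, and then $t_1$ small. We get $\cS(T)=R_0+R$, with $\|R_0\|\le\frac12$ and $R$ smoothing. Since $R$ factors through $L^2$, it is weakly compact. A product of two weakly compact operators on $L^\infty$ is compact \cite[VI.7]{DS}. So $\cS(T)^n$ is within $(1+2n\|R\|)2^{-n}$ of a compact operator, and the essential spectral radius of $\hat S(k)$ is less than $1$.

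\textit{Solutions without dissipation.} Suppose that the right side of \eqref{energy} vanishes for $t=1$ on every cell. We show that $u$ is a constant multiple of $\sqrt\mu$. We have $u=(a+b\cdot v+c|v|^2)\sqrt\mu$ and $\p_tu+v\cdot\nabla_xu=0$. After mollification in $(t,\bar x)$, the coefficients are Lipschitz in $x_3$. On the walls $u=P_\gamma u$, so $b=0$ and $c=0$ there. The cubic terms in $v$ give $\p_3c=0$, so $c=0$. The quadratic terms give $\p_3b_3=0$ and $\p_3b_i+\p_ib_3=0$, so $b=0$. The remaining terms show that $a$ is constant.

By \eqref{energy}, an eigenvalue with $|\lambda|\ge1$ therefore occurs only for $k=0$ and $\lambda=1$, with eigenvector $\sqrt\mu$. There is no Jordan block, because $\m\hat S(0)=\m$ and $\m\sqrt\mu=2$.

\textit{Diffusion.} We know that $|\lambda(k)|\le1$. If the last claim failed, then $1-|\lambda(s\zeta)|^2=O(|s|^3)$ for some $\zeta\ne0$. Let $u_s$ be the solution starting from an analytic branch of eigenvectors of $\hat S(s\zeta)$, with $u_0=\sqrt\mu$. The dissipation is a nonnegative quadratic form. It vanishes at $u_0$ and is $O(|s|^3)$ at $u_s$, so it vanishes at $u'=\p_su_s|_{s=0}$. Since $u'(\bar x+j)=u'(\bar x)+i\zeta\cdot j\sqrt\mu$, it vanishes on every cell. Then $u'$ is a constant multiple of $\sqrt\mu$, which contradicts this identity.

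Finally, Green's formula shows that the adjoint of $\hat S(k)$ on $Y_1$ is $\hat S(-k)$ on $Y_\infty=Y_1^*$, conjugated by $v\mapsto-v$. So the lemma also holds on $Y_1$.
\end{proof}

\subsection{Periodic flows}
\begin{proof}[\textbf{Proof of Theorem \ref{T1}(i)}]
The operator $I-\hat S(0)$ is invertible on $\ker\m$. So periodic fixed points of $\Phi$ with mass $h$ are the solutions in $Y_\infty$ of
\[
\phi=\tfrac h2\sqrt\mu+(I-\hat S(0))^{-1}\big(\Phi(\phi)-\hat S(0)\phi\big).
\]
By \eqref{k1} the right side has Lipschitz constant $O(\e+|\phi|_\infty)$, and $|\Phi(0)|_\infty\lesssim\e$. There is thus a unique small solution $\phi_h$. It is analytic in $h$, and $|\phi_h|_\infty\lesssim\e+|h|$. It is the initial value that defines $F^h$.

A fixed power of $\hat S(0)$ has norm at most $\frac14$ on $\ker\m$. The same power of $\Phi$ then contracts small periodic data of equal mass. Hence $\Phi^n(\frac h2\sqrt\mu)\to\phi_h$, and $F^h\ge0$ by Lemma \ref{kernel}.
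\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{counter}}]
Let $s=\sup_t\|g(t)\|<\infty$. Average $g$ over $0<t<T$, $0<\pm x_1<\sqrt T$, and take weak-$*$ limits $g^\pm(x_3,v)$ along a sequence $T\to\infty$. We have $M_{\rm w}=\sqrt{2\pi}\mu(1+U_{\rm w}\cdot v)+O(\e^2\sqrt\mu/w)$. So $u^\pm=g^\pm\pm\e v_1\sqrt\mu$ are steady solutions of \eqref{lin} for walls at rest, with sources of size $O(s^2+\e^2)$. By Lemma \ref{linear}, $|(I-\hat S(0))u^\pm|_\infty\lesssim s^2+\e^2$. By Lemma \ref{spec}, $u^\pm$ is within $O(s^2+\e^2)$ of a multiple of $\sqrt\mu$. Therefore
\[
\iint v_1\sqrt\mu\,g^\pm\dd x_3\dd v=\mp2\e+O(s^2+\e^2).
\]
Conservation of mass, tested with $(1-|x_1|/\sqrt T)_+$, shows that these two fluxes are equal. So $\e\lesssim s^2+\e^2$.
\end{proof}

\subsection{Green function estimate}
From now on we replace $\Phi$ by $\Phi(\phi_0+\cdot)-\phi_0$ and $\phi_h$ by $\phi_h-\phi_0$. Then $\phi_0=0$ and $f_n:=f(n)=\Phi^n(f_0)$, and \eqref{k1}--\eqref{k3} remain true. For small $h$ let
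\[
A=\Phi'(\phi_h),\qquad\be=\p_h\phi_h,\qquad\Pi\xi=(\m\xi)\be,\qquad\Pp=I-\Pi .
\]
Then $A$ is a convolution operator, $A\be=\be$ and $\m\be=1$. We write $A^n(j)$ for the kernel of $A^n$.

\begin{proposition}\label{green}
There are $V\in\R^d$, $D>0$ and $\rho_0>0$ such that, uniformly for small $\e$ and $h$, and with $j'=j-nV$,
\begin{gather}
\|A^n(j)\|\lesssim n^{-d/2}\exp\big(-c\min(|j'|^2/n,|j'|)\big),\label{G1}\\
\sum_j\|A^n(j)-H_n(j)\Pi\|\lesssim n^{-1/2}.\label{G2}
\end{gather}
For large $n$ and $|j'|\le\rho_0n$ there are numbers $G_n(j)$ with $e^{-C|j'|^2/n}\lesssim n^{d/2}G_n(j)\lesssim e^{-c|j'|^2/n}$ and
\begin{equation}\label{G3}
\|A^n(j+\iota)-G_n(j)\Pi\|\lesssim(n^{-1/2}+|j'|/n)\,G_n(j).
\end{equation}
Suppose that $U=T_{n-1}\cdots T_0$ with $\|T_i(y,z)-A(y-z)\|\lesssim n^{-3}e^{-\alpha|y-z|}$. Then \eqref{G1}, and \eqref{G3} for $\iota=0$, also hold for $U(z+j,z)$.
\end{proposition}

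\begin{proof}
We use the saddle point method for convolution powers; compare \cite{CF}. By \eqref{k1}, $\hat A(k)$ is analytic and close to $\hat S(k)$ for $|\operatorname{Im}k|\le\alpha/2$. Lemma \ref{spec} and analytic perturbation theory \cite{Kato} give small $r,\eta_0,c_0>0$ with
\[
\hat A(k+i\eta)^n=\1_{|k|\le r}\,\lambda(k+i\eta)^n\,\Pi(k+i\eta)+O(e^{-c_0n})
\]
for $k\in[-\pi,\pi]^d$ and real $|\eta|\le2\eta_0$. The simple eigenvalue $\lambda$ is the same on both spaces, since $Y_\infty\subset Y_1$. By \eqref{k3}, $\lambda(0)=1$ and $\Pi(0)=\Pi$.

The function $\Lambda(\eta)=\log\lambda(i\eta)$ is real for real $\eta$. Define $V$ and $D$ by
\[
\Lambda(\eta)=V\cdot\eta+\eta\cdot D\eta+O(|\eta|^3).
\]
Lemma \ref{spec} and continuity give $D\ge c$. Decreasing $r$ and then $\eta_0$, we have $|\lambda(k+i\eta)|\le e^{\Lambda(\eta)-c|k|^2}$ and $|\Lambda(\eta)|\le c_0/2$. Shifting the contour in the inversion formula gives
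\begin{equation}\label{shift}
A^n(j)=\frac{e^{-\eta\cdot j}}{(2\pi)^d}\int e^{ik\cdot j}\hat A(k+i\eta)^n\dd k,\qquad
\|A^n(j)\|\lesssim n^{-d/2}e^{n\Lambda(\eta)-\eta\cdot j}.
\end{equation}
Taking $\eta$ in the direction of $j'$, of length $\min(\eta_0,c|j'|/n)$, proves \eqref{G1}.

For $|j'|\le2\rho_0n$ with $\rho_0$ small, solve $\nabla\Lambda(\eta)=j/n$. Then $|\eta|\lesssim|j'|/n$, and $I(j/n)=\eta\cdot j/n-\Lambda(\eta)$ is the local Legendre transform of $\Lambda$. We have
\[
ik\cdot j+n\log\lambda(k+i\eta)=n\Lambda(\eta)-\tfrac n2k\cdot\Lambda''(\eta)k+O(n|k|^3).
\]
Laplace's method in \eqref{shift} gives \eqref{G3} for $\iota=0$, with $G_n(j)=(4\pi n)^{-d/2}(\det D)^{-1/2}e^{-nI(j/n)}$. The function $I$ is smooth and $I(V+\zeta)=\frac14\zeta\cdot D^{-1}\zeta+O(|\zeta|^3)$. This gives the bounds on $G_n$, together with
\[
G_n(j+\iota)/G_n(j)=1+O((1+|j'|)/n),\qquad|G_n(j)-H_n(j)|\lesssim n^{-2-d/2}|j'|^3e^{-c|j'|^2/n}.
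\]
The first relation completes \eqref{G3}. The second, with \eqref{G1} and \eqref{G3}, gives \eqref{G2}.

For the last claim use the submultiplicative norm $\|T\|_\eta=\sum_je^{\eta\cdot j}\sup_z\|T(z+j,z)\|$, with $|\eta|\le\eta_0$. Apply \eqref{shift} at $\eta+\zeta$, and choose $\zeta$ as in the proof of \eqref{G1}, now with centre $n\nabla\Lambda(\eta)$. Summing in $j$ gives $\|A^n\|_\eta\lesssim e^{n\Lambda(\eta)}$ for all $n$. Expanding the product, we find
\[
\|U-A^n\|_\eta\lesssim\big((1+Cn^{-3})^n-1\big)e^{n\Lambda(\eta)}\lesssim n^{-2}e^{n\Lambda(\eta)}.
\]
The resulting pointwise bound is at most $C/n$ times the one in \eqref{shift}. The same two choices of $\eta$ finish the proof.
\end{proof}

\section{Maximum principle and $L^\infty$ estimate}\label{S4}
In this section $|\cdot|=|\cdot|_\infty$ on the cell, all functions are real, and $A,\be,\Pi$ belong to any small $h$. If $g_{n+1}=\Phi(g_n)$ and $u_n=\pm(g_n-\phi_h)$, then \eqref{k2} gives
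\begin{equation}\label{rec}
u_{n+1}=Au_n+\cN_n,\qquad|\cN_n(y)|\lesssim\Big(\sup_ze^{-\alpha|y-z|/4}|u_n(z)|\Big)^2 .
\end{equation}
The next result is the key to Theorem \ref{T1}. Cones of positive functions with a logarithmic Lipschitz bound are a classical tool for positive operators, in the tradition of \cite{Bi}. Here the kernel is not known to be positive everywhere, and a nonlinear margin absorbs its tails.

\begin{proposition}[\textbf{Maximum principle}]\label{max}
There is $\eta_*>0$ such that for every $C_*\ge1$ there is $\sigma_*>0$ with the following property. Let \eqref{rec} hold for $n<N$, let $0<\sigma\le\sigma_*$, and assume that
\[
\|u_0-\sigma\be\|\le\eta_*\sigma,\qquad\max_{n\le N}\|u_n\|\le C_*\sigma .
\]
Then $|\Pp u_n(y)|\le\m u_n(y)$ for all $y$ and all $n\le N$.
\end{proposition}

\subsection{Proof of Proposition \ref{max}}
Put $p_n=\m u_n$ and $q(\xi)=\m\xi-|\Pp\xi|$. The functional $q$ is Lipschitz, positively homogeneous and superadditive. If $q(\xi)\ge0$ then $|\xi|\lesssim\m\xi$, and therefore
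\begin{equation}\label{cone}
q((\Pi+E)\xi)\ge\tfrac12\m\xi\ge\tfrac12q(\xi)\qquad\text{whenever $\|E\|\le c$}.
\end{equation}
We prove by induction on $n$ that, for all $y$ and $\iota$,
\begin{equation}\label{Hn}
p_n(y)>0,\qquad|\Pp u_n(y)|\le\eta\,p_n(y),\qquad q\big((1+\kappa)u_n(y)-u_n(y+\iota)\big)\ge p_n(y)^{1+\tau}.
\end{equation}
The small constants are chosen in the order $\eta,\rho,\kappa,\vartheta,\tau,\eta_*,\sigma_*$. Only the last depends on $C_*$.

\textit{Step 1: consequences of \eqref{Hn}.} The third inequality gives $p_n(y+\iota)\le(1+\kappa)p_n(y)$. Hence
\begin{equation}\label{har1}
p_n(z)\le e^{2\kappa|y-z|}p_n(y),\qquad|u_n(y-j)-p_n(y)\be|\lesssim(\eta+\kappa|j|)e^{2\kappa|j|}p_n(y).
\end{equation}
Let $\kappa\le\min(\eta,\alpha/8)$. Since $A\be=\be$, \eqref{rec} gives $|u_{n+1}(y)-p_n(y)\be|\lesssim(\eta+C_*\sigma)p_n(y)$. For small $\eta$ and $\sigma$ we obtain
\begin{equation}\label{har2}
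\tfrac12p_n(y)\le p_{n+1}(y)\le2p_n(y).
\end{equation}

\textit{Step 2: initial times.} By \eqref{G1} the powers of $A$ are bounded. For $n\le\sigma^{-1/2}$ and small $\sigma$,
\[
\|u_n-\sigma\be\|\lesssim\eta_*\sigma+nC_*^2\sigma^2\lesssim\eta_*\sigma.
\]
If $\eta_*\ll\kappa$, the first two parts of \eqref{Hn} follow. The left side of the third is at least $\kappa\sigma/2\ge(2\sigma)^{1+\tau}$, so it holds too.

\textit{Step 3: Duhamel's formula over a logarithmic time.} Let $n>\sigma^{-1/2}$ and assume \eqref{Hn} at all earlier times. Fix $y$ and put $s=p_n(y)$. By \eqref{har2}, $2^{-n-1}\sigma\le s\lesssim C_*\sigma$. Set
\[
m=\lceil\vartheta\log(1/s)\rceil,\qquad\bar u=u_{n-m},\qquad\bar p=p_{n-m}.
\]
For $\vartheta\le\frac12$ and small $\sigma$ we have $m\le n$. Also $m\to\infty$ uniformly as $\sigma\to0$.

For $1\le i\le m$, \eqref{har1} and \eqref{har2} give $|u_{n-i}(z)|\lesssim2^ie^{2\kappa|z-y|}s$. Hence $|\cN_{n-i}(z)|\lesssim4^ie^{4\kappa|z-y|}s^2$. The operator $A$ is bounded for this weight. So, for small $\vartheta$,
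\begin{equation}\label{nl}
|u_n(y+\iota)-(A^m\bar u)(y+\iota)|\le C^ms^2\le s^{3/2}.
\end{equation}
Let $\mathcal J=\{j:|j-mV|\le\rho m\}$, and let $j_0$ be a lattice point nearest to $mV$. If $\kappa\ll\rho$, then \eqref{G1} and \eqref{har1} give $c_1>0$ such that, for all $\iota,\iota'$ of length at most $1$,
\begin{equation}\label{tail}
\sum_{j\notin\mathcal J}\|A^m(j+\iota)\|\,|\bar u(y-j+\iota')|\lesssim e^{-c_1m}\bar p(y-j_0)\lesssim m^{d/2}e^{-c_1m}P,
\end{equation}
where $P=\sum_{j\in\mathcal J}G_m(j)\bar p(y-j)$. Apply $\m$ to \eqref{nl} and use \eqref{G3}, \eqref{cone} and \eqref{tail}. We get $s\ge(\frac12-o(1))P-Cs^{3/2}$, so $P\le3s$.

Now put $\tau=\frac15\min(1,c_1\vartheta)$. Since $e^{-c_1m}\le s^{c_1\vartheta}$, the errors \eqref{nl} and \eqref{tail} are $O(s^{1+2\tau})$. Summing in two different ways, we obtain
\begin{align}
u_n(y+\iota)&=\sum_{j\in\mathcal J}A^m(j)\,\bar u(y-j+\iota)+O(s^{1+2\tau}),\label{r1}\\
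u_n(y+\iota)&=\sum_{j\in\mathcal J}A^m(j+\iota)\,\bar u(y-j)+O(s^{1+2\tau}).\label{r2}
\end{align}
From \eqref{r2} and \eqref{G3},
\begin{equation}\label{grad}
|\Pp u_n(y)|+|u_n(y+\iota)-u_n(y)|\lesssim\sum_{j\in\mathcal J}\Big(\frac1{\sqrt m}+\frac{|j-mV|}m\Big)G_m(j)\,\bar p(y-j)+O(s^{1+2\tau}).
\end{equation}
The right side is at most $(C\rho+o(1))s$, with $C$ independent of $\rho$. For $\rho\ll\eta$ this proves the second part of \eqref{Hn}.

\textit{Step 4: recovering the margin.} Put
\[
W=(1+\kappa)u_n(y)-u_n(y+\iota),\qquad\Sigma=\sum_{j\in\mathcal J}G_m(j)\,\bar p(y-j)^{1+\tau}.
\]
Suppose first that $\Sigma\ge4s^{1+\tau}$. By \eqref{r1}, \eqref{G3}, \eqref{cone} and \eqref{Hn} at time $n-m$,
\[
q(W)\ge\tfrac12\Sigma-O(s^{1+2\tau})\ge s^{1+\tau}.
\]
Suppose next that $\Sigma<4s^{1+\tau}$. By H\"older's inequality and the Gaussian bound on $G_m$, the sum in \eqref{grad} is at most $C_\tau m^{-1/2}\Sigma^{1/(1+\tau)}=o(s)$. Hence $W=\kappa s\be+o(s)$, and $q(W)\ge\kappa s/2\ge s^{1+\tau}$ for small $\sigma$. This closes the induction.\qed

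\subsection{Proof of Theorem \ref{T1}(ii)}
Let $f_0\ne0$ and $\sigma=2\|f_0\|/\eta_*$. Put
\[
u_n^+=f_n-\phi_{-\sigma},\qquad u_n^-=\phi_\sigma-f_n .
\]
These satisfy \eqref{rec} with $h=\mp\sigma$. For the corresponding $\be$, Taylor's formula gives $\|u_0^\pm-\sigma\be\|\le\|f_0\|+C\sigma^2\le\eta_*\sigma$.

Assume that $\|u_n^\pm\|\le C_*\sigma$ for $n\le N$. Proposition \ref{max} gives $|\Pp u_N^\pm|\le\m u_N^\pm$ at every site. Since $\m u_N^++\m u_N^-=2\sigma$, we get $\|u_N^\pm\|\lesssim\sigma$. By \eqref{lip}, $\|u_{N+1}^\pm\|\le C_1\sigma$, with $C_1$ independent of $C_*$.

Choose $C_*\ge C_1$ large enough to cover $n=0$, and then $\delta_0$ so that $\sigma\le\sigma_*$. By induction the solution is global and $\|f_n\|\lesssim\|f_0\|$. Estimate \eqref{lip} gives \eqref{stab}. Uniqueness and positivity were proved in Section \ref{S2}.\qed

\section{Entropy estimate and time decay}\label{S5}
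From now on $A,\be,\Pi,V,D$ belong to $h=0$, and $\varrho_n=\m f_n$. We will decrease $\delta_0$ twice, independently of $p$. The goal of this section is the following result.

\begin{proposition}\label{decay}
Let $1\le p<\infty$ and $\|f_0\|_p<\infty$. Then $\|f_n\|_p$ is bounded, and it tends to zero if $p>1$. For all large $N$,
\begin{equation}\label{DG}
\sup_y|\varrho_N(y)|\lesssim N^{-d/(2p)}\max_{N/2\le n\le N}\|f_n\|_p+N^{-2}.
\end{equation}
\end{proposition}

For a time $n$, a length $L$ and a level $h$ we have
\[
f_{n+L}-\phi_h=U(f_n-\phi_h),\qquad U=T_{L-1}\cdots T_0,\qquad T_i=\int_0^1\Phi'\big(\phi_h+s(f_{n+i}-\phi_h)\big)\dd s .
\]
By Lemma \ref{kernel}, $\sum_y\m U(y,z)=\m$, and telescoping the product gives
\begin{equation}\label{UA}
\|U(y,z)-A^L(y-z)\|\le C_Le^{-\alpha|y-z|/4}\Big(|h|+\max_{i<L}\sup_{z'}e^{-\alpha|z'-z|/4}|f_{n+i}(z')|_\infty\Big).
\end{equation}
In particular $\|f_n\|_p<\infty$ for every $n$. The mass controls the whole solution, as follows.

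\begin{lemma}\label{transfer}
For small $\delta_0$,
\[
|f_n(y)|_\infty\lesssim e^{-cn}+\sup_{n'\le n,\ z}e^{-c(n-n')-c|y-z|}|\varrho_{n'}(z)| .
\]
\end{lemma}

\begin{proof}
By \eqref{G1} and \eqref{G2}, we can fix $L$ and then $\kappa>0$ so that $\sum_je^{\kappa|j|}\|A^L(j)-H_L(j)\Pi\|\le\frac14$. Put $X_n=\sup_ze^{-\kappa|y-z|}|f_n(z)|_\infty$. For small $\delta_0$, \eqref{UA} with $h=0$ gives
$X_{n+L}\le\frac12X_n+C\sup_ze^{-\kappa|y-z|}|\varrho_n(z)|$. Now iterate.
\end{proof}

\subsection{Entropy inequality}
In the real space $Y_1$ define
\[
\cC=\{\xi:|\Pp\xi|_1\le\m\xi\},\qquad|\xi|_*=\max(|\m\xi|,|\Pp\xi|_1),\qquad[\xi]_\pm=\tfrac12(|\xi|_*\pm\m\xi).
\]
Every $\xi$ splits as $\xi^+-\xi^-$, where $\xi^\pm=[\xi]_\pm(\be\pm\Pp\xi/|\xi|_*)\in\cC$ and $\m\xi^\pm=[\xi]_\pm$.

We have $\Pp\p_h\phi_h=O(h)$. So for small $h$ the functions $h\mapsto\m\xi-h\pm|\Pp(\xi-\phi_h)|_1$ have slopes in $[-\frac32,-\frac12]$. For small $\xi$ let $a^\pm(\xi)$ be their zeros, and let $a=\max(a^+,-a^-)$. Note that $[\xi]_\pm\asymp(|\Pp\xi|_1\pm\m\xi)_+$. Therefore
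\begin{equation}\label{levels}
[\xi-\phi_h]_+\asymp(a^+-h)_+,\qquad[\xi-\phi_h]_-\asymp(h-a^-)_+,\qquad a^-\le\m\xi\le a^+,\qquad a(\xi)\asymp|\xi|_1 .
\end{equation}
Moreover $\xi-\phi_h\in\cC$ exactly when $h\le a^-$, and $\xi-\phi_h\in-\cC$ exactly when $h\ge a^+$. For $h\ne0$ put
\[
\cK_h(f)=\sum_y[f(y)-\phi_h]_{\operatorname{sgn}h},\qquad
b_h(\xi',\xi)=(a^+(\xi)-h)_+\1_{h>a^-(\xi')}+(h-a^-(\xi))_+\1_{h<a^+(\xi')}.
\]
The sum $\cK_h(f_n)$ has finitely many nonzero terms. With $\bar a=\max(a(\xi),a(\xi'))$,
\begin{equation}\label{crude}
0\le b_h(\xi',\xi)\le4\bar a\,\1_{|h|<\bar a}.
\end{equation}
Both $\cK_h(f_n)$ and $b_h$ vanish once $|h|>C\delta_0$, and we extend them by zero.

Fix a small $\eta_1>0$, and then a small $\rho>0$. Given $n,L,h$, call a site $z$ \emph{regular} if
\begin{equation}\label{reg}
\begin{aligned}
\|U(z+j,z)-G_L(j)\Pi\|&\le\eta_1G_L(j)&&\text{for }|j-LV|\le\rho L,\\
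\|U(z+j,z)\|&\le Ce^{-c(L+|j|)}&&\text{otherwise}.
\end{aligned}
\end{equation}
The constants are chosen so that, for all large $L$, the kernels in Proposition \ref{green} satisfy \eqref{reg} with a factor $2$ to spare, and $c\le\alpha/4$. We have two criteria.
\begin{enumerate}
\item[(R1)] If $|h|+\max_{i<L}\|f_{n+i}\|\le L^{-3}$, every site is regular. This is the last claim of Proposition \ref{green}.
\item[(R2)] There are $\delta_L,R_L>0$, depending only on $L$, with the following property. If $n\ge R_L$ and $|h|\le\delta_L$, then $z$ is regular unless $|\varrho_{n'}(z')|>\delta_L$ for some $n-R_L\le n'\le n+L$ and $|z'-z|\le R_L$. This follows from \eqref{UA} and Lemma \ref{transfer}.
\end{enumerate}

\begin{lemma}\label{ent}
For large $L$ and all but countably many $h$, with $b_h=b_h(f_{n+L}(y),f_n(z))$,
\begin{equation}\label{E}
\begin{split}
\cK_h(f_{n+L})&+cL^{-d/2}\sum_{|y-z-LV|\le\sqrt L}b_h\\
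&\le\cK_h(f_n)+Ce^{-cL}\sum_{y,z}e^{-c|y-z|}b_h+C_L\sum_{z\text{ not regular}}\ \sum_ye^{-c|y-z|}b_h .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $h>0$; the other case is symmetric. Put $u=f_n-\phi_h$ and $u'=Uu$. Excluding countably many $h$, we have $u'(y)\ne0$ for all $y$. Define $\psi_y=\m$ if $u'(y)\in\cC$, and $\psi_y=0$ if $u'(y)\in-\cC$. Otherwise let $\psi_y=\frac12(\m+\zeta_y\Pp)$, where $\zeta_y\in Y_1^*$ is a unit functional that norms $\Pp u'(y)$. In all cases $[u'(y)]_+=\psi_yu'(y)$. Since $\sum_y\m U(y,z)=\m$,
\[
\cK_h(f_n)-\cK_h(f_{n+L})=\sum_{y,z}\Big((\m-\psi_y)U(y,z)u^+(z)+\psi_yU(y,z)u^-(z)\Big).
\]
The sum converges absolutely, as only finitely many $u^+(z)$ and $\psi_y$ are nonzero.

We have $\psi_y\ne\m$ exactly when $h>a^-(f_{n+L}(y))$, and $\psi_y\ne0$ exactly when $h<a^+(f_{n+L}(y))$. By \eqref{levels}, each summand is $O(\|U(y,z)\|b_h)$. Each of $\psi_y$ and $\m-\psi_y$, when nonzero, takes a value at least $\frac12$ at $\be$. So if $z$ is regular, $|y-z-LV|\le\rho L$ and $\eta_1$ is small, the summand is at least $cG_L(y-z)b_h$. For the other pairs use \eqref{reg} if $z$ is regular, and $\|U(y,z)\|\le C_Le^{-c|y-z|}$ if not. In the latter case the dissipation term is added to both sides.
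\end{proof}

We will integrate \eqref{E} over levels $|h'|>h$, where $h\ge0$. Put
\[
E_h(f)=\int_{|h'|>h}\cK_{h'}(f)\dd h'\asymp\sum_y(a(f(y))-h)_+^2,\qquad\chi_h(s)=(|s|-h)_+\operatorname{sgn}s,
\]
\[
\Delta_h(\xi',\xi)=\max\big\{|\chi_h(s')-\chi_h(s)|:\ a^-(\xi)\le s\le a^+(\xi),\ a^-(\xi')\le s'\le a^+(\xi')\big\}.
\]
The function $\Delta_h$ is symmetric, obeys the triangle inequality and decreases in $h$. It bounds $|(a(\xi')-h)_+-(a(\xi)-h)_+|$. For $s<s'$, the number $\chi_h(s')-\chi_h(s)$ is the measure of $(s,s')\setminus[-h,h]$. It follows that
\begin{equation}\label{three}
|s'-s|\le3|\chi_{h/2}(s')-\chi_{h/2}(s)|\qquad\text{if }\max(|s|,|s'|)\ge h.
\end{equation}
Each of the two terms of $b_{h'}$ is supported on an interval and equals the distance from $h'$ to one endpoint. Hence
\begin{equation}\label{bD}
\tfrac12\Delta_h^2\le\int_{|h'|>h}b_{h'}\dd h'\lesssim\Delta_{h/2}^2 .
\end{equation}

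\subsection{A first decay estimate}
\begin{lemma}\label{rough}
If $\|f_0\|_p<\infty$ for some $p<\infty$, then $\|f_n\|\le Mn^{-b}$ for some $b>0$.
\end{lemma}

\begin{proof}
We may take $p\ge2$. Then $E_h(f_n)\lesssim\|a(f_n)\|_p^p\,h^{2-p}$ for each $n$. Let
\[
\cD_N(h)=\sum_{n<N}\ \sum_{|y-z|\le1}\Delta_h(f_{n+1}(y),f_n(z))^2 .
\]
The points $(n,z)$ and $(n+m,z+j)$ are joined, within the times $[0,N]$, by a path made of $O(1+m+|j|)$ pairs from this sum. By the triangle and Minkowski inequalities,
\begin{equation}\label{chain}
\sum_{n\le N-m}\sum_z\Delta_h(f_{n+m}(z+j),f_n(z))^2\lesssim(1+m+|j|)^2\,\cD_N(h).
\end{equation}
We claim that, for each large $L$, all large $N$ and all $h>0$,
\begin{equation}\label{star}
E_h(f_N)+\cD_N(h)\le M_Lh^{2-p}+CL^3e^{-cL}\cD_N(h/2)+C_L\cD_N(\delta_L/2).
\end{equation}
Choose $\delta_L,R_L$ to serve for both $L$ and $L+1$. For these two lengths, integrate \eqref{E} over $|h'|>h$ and sum over all blocks contained in $[R_L,N]$. The entropies telescope, and the initial ones contribute $M_Lh^{2-p}$.

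Let $j_0$ be a lattice point nearest to $LV$. For $|y-z|\le1$,
\[
\Delta_h(f_{n+1}(y),f_n(z))\le\Delta_h(f_{n+1}(y),f_{n-L}(z-j_0))+\Delta_h(f_n(z),f_{n-L}(z-j_0)).
\]
By \eqref{bD}, $\cD_N(h)$ is thus at most $M_Lh^{2-p}$ plus $CL^{d/2}$ times the summed dissipation. By \eqref{bD} and \eqref{chain}, the first error in \eqref{E} gives the middle term of \eqref{star}.

In the second error, the levels $|h'|>\delta_L$ contribute $C_L\cD_N(\delta_L/2)$ for the same reason. At the remaining levels, (R2) attaches to each non-regular site a nearby value $\xi''=f_{n'}(z')$ with $|\m\xi''|>\delta_L$. By \eqref{bD} and \eqref{three},
\[
\int b_{h'}(\xi',\xi)\dd h'\lesssim\Delta_0(\xi',\xi)^2\lesssim\Delta_{\delta_L/2}(\xi',\xi'')^2+\Delta_{\delta_L/2}(\xi'',\xi)^2 .
\]
Another use of \eqref{chain} proves \eqref{star}.

Fix $L_1$ with $CL_1^3e^{-cL_1}\le\frac12$. Decrease $\delta_0$ so that $a(f_n(y))<\delta_{L_1}/2$ always. This choice does not depend on $p$, and it gives
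\begin{equation}\label{half}
\cD_N(h)\le Mh^{2-p}+\tfrac12\cD_N(h/2).
\end{equation}
Next take $L$ with $CL^3e^{-cL}\le2^{-p}$. Iterating \eqref{half} finitely many times, we find $h_1\in(0,1)$ with $C_L\cD_N(\delta_L/2)\le M+\frac12\cD_N(h_1)$. For $h\le h_1$, \eqref{star} becomes
\[
E_h(f_N)+\tfrac12\cD_N(h)\le Mh^{2-p}+2^{-p}\cD_N(h/2).
\]
The finite number $Z=\sup_{h\le h_1}h^{p-2}\cD_N(h)$ therefore satisfies $Z/2\le M+Z/4$. Hence
\begin{equation}\label{unif}
E_h(f_N)+\cD_N(h)\le Mh^{2-p}\qquad(h\le h_1),
\end{equation}
with $M$ independent of $N$.

Take $h=N^{-1/(7p)}$. Some run of $\lfloor\sqrt N\rfloor$ consecutive times in $[N/2,N)$ contributes at most $Mh^{2-p}N^{-1/2}$ to $\cD_N(h)$. At these times $(a(f_n)-h)_+$ changes by at most $\lambda=Mh^{1-p/2}N^{-1/4}$ between neighbouring sites. If $a(f_n)\ge2h$ somewhere, then $E_h(f_n)\gtrsim h^3/\lambda$. By \eqref{unif} this forces $N^{1/4}\le Mh^{-3p/2}=MN^{3/14}$, which is false for large $N$.

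So $|\varrho_n|<2h$ throughout the run. Lemma \ref{transfer} gives $\|f_n\|\lesssim h$ at its last time. Theorem \ref{T1}, applied from that time, gives $\|f_N\|\lesssim h$.
\end{proof}

\subsection{Proof of Proposition \ref{decay}}
For large $N$ let $L=L(N)=\lceil\log^2N\rceil$, and consider blocks in $[N/2,N]$. By Lemma \ref{rough} and (R1), every site is regular at every level for which \eqref{E} is not trivial. So the last term of \eqref{E} is absent.

\textit{Step 1: the $\ell^p$ norm.} Put $\mathcal E(f)=\int|h|^{p-2}\cK_h(f)\dd h$ if $p>1$. If $p=1$, put $\mathcal E(f)=\sum_y|f(y)|_*=\lim_{h\downarrow0}(\cK_h+\cK_{-h})(f)$. By \eqref{levels}, $\mathcal E(f)$ is comparable to $\|f\|_p^p$. By \eqref{E} and \eqref{crude},
\[
\mathcal E(f_N)\le\mathcal E(f_{N-L})+C_pe^{-cL}\big(\mathcal E(f_{N-L})+\mathcal E(f_N)\big).
\]
Iterate $N\mapsto N-L(N)$ down to a fixed interval $[n_0,2n_0]$. Since $\sum_Ne^{-c\log^2N}<\infty$, the sequence $\mathcal E(f_N)$ is bounded.

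For $p>1$ let $\mathcal E^{h}$ be the part of $\mathcal E$ that comes from levels in $(-h,h)$. By Lemma \ref{rough}, $\mathcal E(f_N)=\mathcal E^h(f_N)$ for large $N$. The same iteration gives
\[
\limsup_N\mathcal E(f_N)\le\max_{n_0\le n\le2n_0}\mathcal E^h(f_n)+M\sum_{n\ge n_0}e^{-c\log^2n}.
\]
Let $h\to0$ and then $n_0\to\infty$. This gives $\|f_N\|_p\to0$.

\textit{Step 2: a Nash estimate.} Let $h\ge N^{-2}$ and $u_n=(a(f_n)-h)_+$. By Step 1, $u_n$ is supported on at most $MN^{2p}$ sites. So \eqref{E}, \eqref{crude} and \eqref{bD} give
\[
E_h(f_{n+L})+c\,\mathsf d_n\le E_h(f_n)+N^{-20},\qquad\mathsf d_n=L^{-d/2}\sum_{|y-z-LV|\le\sqrt L}\Delta_h(f_{n+L}(y),f_n(z))^2 .
\]
For $|j|\le\sqrt L/2$, compare $f_n(z)$ and $f_n(z+j)$ through $f_{n+L}(y)$, and average over $|y-z-LV|\le\sqrt L/2$. This gives $\|u_n(\cdot+j)-u_n\|_2^2\lesssim\mathsf d_n$. For $|j|\le R$ with $R\ge\sqrt L$, the bound becomes $CR^2\mathsf d_n/L$. Comparing $u_n$ with its average over balls of radius $R$, we get
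\[
\|u_n\|_2^2\lesssim R^2L^{-1}\mathsf d_n+R^{-d}\|u_n\|_1^2 .
\]
Suppose that $\|u_{n'}\|_1\le X$ for $n'\in[n-T,n]\subset[N/2,N]$, where $T\ge\sqrt N$. Let $I=\lfloor T/L\rfloor$ and $\mathsf e_i=E_h(f_{n-(I-i)L})$. As in the splitting method \cite{Sc}, choose $R^2=c'iL$ with $c'$ small. For $i$ at least some constant $i_0>3$,
\[
\mathsf e_{i+1}\le(1-3/i)\,\mathsf e_i+Ci^{-1}(iL)^{-d/2}X^2+N^{-20}.
\]
Multiply by $i(i-1)(i-2)$ and sum. We have $\mathsf e_{i_0}\lesssim X^2$, because $\ell^1\subset\ell^2$, and $I^{-3}\le T^{-1}$. Therefore
\begin{equation}\label{nash}
\|u_n\|_2^2\lesssim T^{-d/2}X^2+N^{-18}.
\end{equation}

\textit{Step 3: De Giorgi iteration.} With a large constant $C_0$, set
\[
\bar h=C_0N^{-d/(2p)}\max_{N/2\le n\le N}\|a(f_n)\|_p+N^{-2},\qquad h_k=(2-2^{-k})\bar h,
\]
\[
x_k=\frac1{\bar hN^{d/2}}\max_{(1-2^{-k-1})N\le n\le N}\|(a(f_n)-h_k)_+\|_1 .
\]
Since $(a-\bar h)_+\le\bar h^{1-p}a^p$, we have $x_0\le C_0^{-p}$. Also $(a-h_{k+1})_+\le2^{k+1}\bar h^{-1}(a-h_k)_+^2$. So \eqref{nash} with $T=2^{-k-2}N$ gives
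\[
x_{k+1}\le C4^k(x_k^2+N^{-14})\qquad\text{as long as }2^{k+2}\le\sqrt N.
\]
While $x_k\ge1/N$, the numbers $\tilde x_k=8C4^kx_k$ obey $\tilde x_{k+1}\le\tilde x_k^2$. Choose $C_0$ so that $\tilde x_0\le\frac12$. Then $x_k<1/N$ for some $k$ with $2^k\lesssim\log N$. As $d\le2$, this means that $\|(a(f_N)-2\bar h)_+\|_1\le\bar h$. Hence $|\varrho_N|\le a(f_N)\le3\bar h$, which is \eqref{DG}.\qed

\subsection{Proof of Theorem \ref{T2}}
Part (i) follows from Proposition \ref{decay}, Lemma \ref{transfer} and \eqref{lip}. For part (ii) write
\[
\Phi(f)=Af+B_ff,\qquad B_f=\int_0^1(\Phi'(sf)-A)\dd s .
\]
By Lemma \ref{kernel}, $\|B_f(y,z)\|\lesssim\|f\|e^{-\alpha|y-z|}$ and $\sum_y\Pi B_f(y,z)=0$. So the kernel of $H_m*\Pi B_f$ is $\sum_{y'}(H_m(y-y')-H_m(y-z))\Pi B_f(y',z)$. Together with \eqref{G2} this gives
\begin{equation}\label{AB}
\|A^mB_f\|\lesssim(1+m)^{-1/2}\|f\|\qquad\text{on every }\ell^q(Y_1)\text{ and on }\ell^\infty(Y_\infty).
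\end{equation}

Let $d=2$, $b=\frac12-\frac1r$ and $\bar\varrho=\iint f_0\sqrt\mu\dd x_3\dd v$. The sequence $H_n*\varrho_0$, viewed as a step function, differs from the continuous convolution $H_n*\bar\varrho$ by $O(n^{-1/2})$ in $L^2$. By Plancherel's theorem and H\"older's inequality, $\|H_n*\bar\varrho\|_{L^2}\le Mn^{-b}$. So \eqref{G2} gives $\|A^nf_0\|_2\le Mn^{-b}$, and Duhamel's formula gives
\[
\|f_n\|_2\le Mn^{-b}+C\sum_{m<n}(n-m)^{-1/2}\|f_m\|\,\|f_m\|_2 .
\]
By part (i), $\|f_m\|=o(m^{-1/2})$. Suppose that $b<\frac12$. The terms with $m\ge m_0$ are then absorbed in $\sup_{n\le N}(1+n)^b\|f_n\|_2$ when $m_0$ is large, and the others are $O(n^{-1/2})$. So $\|f_n\|_2\le Mn^{-b}$. By \eqref{DG} and Lemma \ref{transfer}, $\|f_n\|\le Mn^{-b-1/2}$.

If $b=\frac12$, first use this result with $b=\frac38$. Then $\|f_m\|\|f_m\|_2\le Mm^{-5/4}$, so the sum is $O(n^{-1/2})$. We conclude in the same way.\qed

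\section{Asymptotic profile}\label{S6}
In this section we prove Theorem \ref{T3}. We know that $\|f_n\|_1\le M$ and $\|f_n\|\le Mn^{-d/2}$. For $1\le m\le n/2$, Duhamel's formula, \eqref{G2} and \eqref{AB} give
\begin{equation}\label{smooth}
\|f_n-(H_m*\varrho_{n-m})\be\|\le M(m^{-1/2}n^{-d/2}+m^{1/2}n^{-d}).
\end{equation}
The main step is to show that
\begin{equation}\label{goal}
\sup_y|f_n(y)-\Theta(n,y)\be|_\infty=o(n^{-d/2}).
\end{equation}

\subsection{Two horizontal dimensions}
By \eqref{AB}, $\|f_n-A^nf_0\|_1\le M\sum_{m<n}(n-m)^{-1/2}(1+m)^{-1}\to0$. Since $\varrho_0\in\ell^1$ has sum $\mathsf M$, \eqref{G2} gives $\|\varrho_n-\mathsf MH_n\|_1\to0$. Take $m=\lfloor n/2\rfloor$ in \eqref{smooth}. The lattice convolution $H_m*H_{n-m}$ equals $H_n+O(n^{-3/2})$, and \eqref{goal} follows.

\subsection{One horizontal dimension}
We use a scaling argument; compare the scalar theory in \cite{EZ}. The choice $m=\lfloor\sqrt n\rfloor$ in \eqref{smooth} gives
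\begin{equation}\label{flat}
|f_n(z')-\varrho_n(z)\be|_\infty\le Mn^{-3/4}(1+|z'-z|).
\end{equation}
For the constant sequence $s\be$, Cauchy's estimates give $B_{s\be}(y,z)=sB'(y-z)+O(s^2e^{-\alpha|y-z|})$ with a real kernel $B'$. By \eqref{k2} and \eqref{flat}, in $Y_1$,
\[
B_{f_n}(y,z)f_n(z)=\varrho_n(z)^2B'(y-z)\be+O\big(n^{-3/4}|f_n(z)|_1e^{-\alpha|y-z|}\big).
\]
Each of the two terms on the right has zero total mass when summed in $y$.

Let $\m_k=\m\Pi(k)=\m+O(k)$, so that $\m_k\hat A(k)=\lambda(k)\m_k$. Define $\beta$ by
\[
\m_k\hat B'(k)\be=-i\beta k+O(k^2).
\]
It is real because the kernels are real. Apply $\m_k$ to the Fourier transform of Duhamel's formula. For $k=\zeta/R$ and $n=\lfloor R^2t\rfloor$ we obtain
\begin{equation}\label{four}
\hat\varrho_n(k)=\mathsf M\lambda(k)^n-i\beta k\sum_{m<n}\lambda(k)^{n-1-m}\,\widehat{\varrho_m^2}(k)+o(1)
\end{equation}
as $R\to\infty$, locally uniformly in $\zeta$. Indeed, the discarded sums are bounded by $M|k|\sum_{m\le n}m^{-3/4}$ and $Mk^2\sum_{m\le n}m^{-1/2}$.

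Take any sequence $R\to\infty$ and any shifts $x_R\to x_\infty\in[-\infty,\infty]$. For $x\in\R$ put
\[
u_R(t,x)=R\,\varrho_n\big(\lfloor nV+R(x+x_R)\rfloor\big),\qquad n=\lfloor R^2t\rfloor .
\]
Then $|u_R|\le Mt^{-1/2}$ and $\|u_R(t)\|_{L^1}\le M$. Near a given $t>0$, apply \eqref{smooth} from a fixed earlier time, with $m\asymp\sigma R^2$. It shows that $u_R$ is within $O(\sqrt\sigma)+o(1)$ of a function whose Lipschitz constant is bounded as $R\to\infty$. Since $\sigma$ is arbitrary, a subsequence converges locally uniformly in $t>0$ to some $u$.

Let $\mathring H_t$ be \eqref{heat} with $V=0$. We have $\log\lambda(k)=-iVk-Dk^2+O(k^3)$. Test \eqref{four} against functions in $C_c^\infty(\R_\zeta)$ and pass to the limit, using $\|u_R(s)^2\|_{L^1}\le Ms^{-1/2}$. This gives
\[
u(t)=\mathsf M\mathring H_t(\cdot+x_\infty)-\beta\int_0^t\p_x\mathring H_{t-s}*u(s)^2\dd s ,
\]
where the first term is zero if $x_\infty$ is infinite.

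For $\beta=0$ this determines $u$. Otherwise we use the Hopf--Cole transformation. The function $u$ is smooth for $t>0$. Its primitive $W=\int_{-\infty}^xu$ is bounded and solves $\p_tW+\beta(\p_xW)^2=D\p_x^2W$. It differs from the primitive of the first term by $O(\sqrt t)$ in $L^1$. So $e^{-\beta W/D}$ is a bounded solution of the heat equation with a known initial trace, and it is therefore unique. We conclude that $u(t,x)=\Theta(t,x+x_\infty+tV)$ if $x_\infty$ is finite, and $u=0$ otherwise.

If \eqref{goal} failed along some sequence $(n,y_n)$, we would take $R=\sqrt n$ and $x_R=(y_n-nV)/R$, and pass to a subsequence. The convergence of $u_R(1,0)$ and \eqref{flat} then give a contradiction.

\subsection{Proof of Theorem \ref{T3}}
Fix $n$ and $y$, and put $h=\Theta(n,y)$. We have $\phi_h=h\be+O(n^{-d})$ and $|\nabla_{t,\bar x}\Theta|\le Mt^{-(d+1)/2}$ for $t\ge1$. So \eqref{goal} gives $\|e^{-\alpha|\bar x-y|}(f_n-\phi_h)\|=o(n^{-d/2})$, uniformly in $y$. By \eqref{lip}, for $n\le t\le n+1$ and in the norm $|\cdot|_\infty$ on the cell $y$,
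\[
f(t)=\mu^{-1/2}(F^h-F^0)(t)+o(n^{-d/2})=\Theta(t,\bar x)\Psi(t)+o(t^{-d/2}).
\]
This proves the theorem.\qed

\end{document}
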